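\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\title[Unit entries and Euler factors of MLV's]{Removal of unit entries and of Euler factors from multiple $L$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hA}{\widehat{\mathcal{A}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\tS}{\mathtt{S}}

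\begin{document}

\begin{abstract}
We prove that every multiple $L$-value at roots of unity is a linear combination, with integer coefficients, of such values without unit entries. We also prove that, for any prime $p$ dividing the level, the algebra of multiple $L$-values is generated by $\log p$ and by the sums whose variables are all prime to $p$.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}\label{sec1}

\noindent Fix a positive integer $r$, called the level. An index $(\bk;\bff)=(k_1,\ldots,k_n;f_1,\ldots,f_n)$ consists of positive integers $k_i$ and functions $f_i:\Z/r\Z\to\C$. Its weight is $k_1+\cdots+k_n$ and its depth is $n$. We attach to it the truncated sum
$$ \tS_{(\bk;\bff)}(m)=\sum_{0<m_1<\cdots<m_n\le m}\frac{f_1(m_1)\cdots f_n(m_n)}{m_1^{k_1}\cdots m_n^{k_n}}, $$
which is $1$ for $n=0$. Write $\overline{f}$ for the mean value of a periodic function $f$. The entry $(k_i,f_i)$ is a \emph{unit entry} if $k_i=1$ and $\overline{f_i}\neq 0$. An index is \emph{admissible} if it does not end with a unit entry, and \emph{unit-free} if it has no unit entry at all. For an admissible index, the limit
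$$ L(\bk;\bff)=\lim_{m\to\infty}\tS_{(\bk;\bff)}(m) $$
exists and is called a multiple $L$-value (MLV); see \cite{AK}. If $f_i(m)=s_i^m$ with $s_i$ in the group $\mu_r$ of $r$-th roots of unity, we call the index \emph{cyclotomic} and denote it by $(\bk;\bs)$. Its unit entries are those with $k_i=s_i=1$. If all $f_i$ take rational values, we call the index \emph{rational}. Level $1$ gives the multiple zeta values (MZV's).

We consider two problems on generators for MLV's. The first concerns unit entries. J. \'Ecalle \cite{E} described an algorithm, `unit-cleansing', which expands a cyclotomic MLV in unit-free ones with rational coefficients. M. Hirose, T. Maesaka, S. Seki and T. Watanabe \cite{HMSW} proved that for MZV's there is such an expansion with integer coefficients. As they point out, \'Ecalle's algorithm covers all levels but leaves integrality aside. To our knowledge, integrality has remained open for $r\ge 2$. (Expansions in other families with odd denominators are known at levels $1$ and $2$; see \cite{Hi,HS}.) We settle the problem at every level. For each admissible cyclotomic index, we construct integers $c_{(\bl;\bs')}$ such that
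\begin{equation}
L(\bk;\bs)=\sum_{(\bl;\bs')}c_{(\bl;\bs')}L(\bl;\bs'), \label{main1}
\end{equation}
where $(\bl;\bs')$ runs over the unit-free cyclotomic indices of the same level and weight as $(\bk;\bs)$ and of no larger depth.

The second problem concerns Euler factors. In depth $1$, the Euler product recovers $\zeta(k)$ from the sum over the integers prime to a given prime $p$. No Euler product is available in higher depth, and one may ask whether the sums with all variables prime to $p$ still generate everything. For $r=p=2$, these sums are M. Hoffman's multiple $t$-values \cite{Ho}. M. Kaneko and H. Tsumura \cite{KT} conjectured that their span contains the MZV's, and T. Murakami \cite{M} proved this. S. Charlton \cite{C} then showed that, together with $\log 2$, they generate all MLV's of level $2$. Both proofs use mixed Tate motives. We answer the question for every level $r$ and every prime $p\mid r$, without motives. Let $\cZ_{w,n}(r)$ be the $\Q$-span of the MLV's with rational admissible indices of weight $w$ and depth at most $n$. Let $\cZ^{(p)}_{w,n}(r)$ be the span of those in which all $f_i$ vanish on the multiples of $p$. We prove
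\begin{equation}
\cZ_{w,n}(r)=\sum_{j\ge 0}(\log p)^j\,\cZ^{(p)}_{w-j,n-j}(r), \label{main2}
\end{equation}
where a space with a negative subscript is $0$. In particular, if $r$ is a power of $p$, then the multiple Dirichlet $L$-values modulo $r$ (see \cite{AI}) and $\log p$ generate all MLV's of level $r$ over $\overline{\Q}$.

The generating series of the truncated sums is an ordered product of non-commuting factors. In $\S\ref{sec2}$, we introduce it and recall the regularization of divergent sums.

In $\S\ref{sec3}$, we prove (\ref{main1}) (Theorem \ref{thmA}). As in \cite{HMSW}, we modify the truncated sums so that the expansion holds before the limit is taken. At level $r$, the modification is supported on a single residue class. We show that raising the upper bound by $1$ exchanges adjacent factors of the product, and that all these exchanges amount to one substitution of letters. Such exchanges of matrix factors are a standard device for discrete integrable systems and for isomonodromic difference equations; see J. Moser and A. Veselov \cite{MV} and A. Borodin \cite{B}.

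In $\S\ref{sec4}$, we use the same device to slide the factors indexed by integers prime to $p$ past the remaining ones, and we obtain (\ref{main2}) (Theorem \ref{thmB}).

The estimates needed along the way are postponed to $\S\ref{sec5}$. The Appendix lists the sizes of the generating families.


\section{Truncated MLV's}\label{sec2}

\noindent This section fixes notation and collects some standard facts on harmonic regularization (cf.\ \cite{AK,IKZ}) in the form in which we need them.

\subsection{Generating Series}\label{subsec2-1}

\noindent Let $\cA=\Q\langle a_{k,j}\mid k\ge 1,\ j\in\Z/r\Z\rangle$ be the free associative algebra in which $a_{k,j}$ has weight $k$ and depth $1$. Let $\hA$ be the completion of $\cA\otimes\C$ with respect to the weight. We put
$$ A_j(u)=1+\sum_{k\ge 1}a_{k,j}u^{-k},\qquad A(m)=A_m(m),\qquad G(m)=A(1)A(2)\cdots A(m), $$
and
$$ \tau=\sum_{j\in\Z/r\Z}a_{1,j},\qquad t=\frac{\tau}{r}. $$
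A second set of free generators of $\cA\otimes\C$ is given by
$$ z_{k,s}=\frac1r\sum_{j\in\Z/r\Z}s^{-j}a_{k,j}\quad(s\in\mu_r),\qquad\text{so that}\qquad a_{k,j}=\sum_{s\in\mu_r}s^jz_{k,s},\quad z_{1,1}=t. $$
We set $\cB=\Z\langle z_{k,s}\mid k\ge1,\ s\in\mu_r\rangle$ and $z_{(\bk;\bs)}=z_{k_1,s_1}\cdots z_{k_n,s_n}$.

An index $(\bk;\bff)$ defines a linear form $\xi\mapsto\langle\bk;\bff\mid\xi\rangle$ on $\hA$. It sends the word $a_{k_1,j_1}\cdots a_{k_n,j_n}$ to $f_1(j_1)\cdots f_n(j_n)$, and it sends words with any other sequence of first subscripts to $0$. Then
$$ \langle\bk;\bff\mid G(m)\rangle=\tS_{(\bk;\bff)}(m). $$
For a cyclotomic index, $\langle\bk;\bs\mid\xi\rangle$ is the coefficient of $z_{(\bk;\bs)}$ in $\xi$.

The form of an admissible index vanishes on the left ideal $\hA\tau$. The form of a unit-free index vanishes on the two-sided ideal $(\tau)$. Conversely, extend $\tau$ to a basis of $\sum_j\Q a_{1,j}$ and pass to the dual basis of words. This shows that a $\Q$-linear form on the weight-$w$ part of $\cA$ which vanishes on $(\tau)$ and in depth $>n$ is a $\Q$-linear combination of forms of rational unit-free indices of weight $w$ and depth at most $n$.

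Limits and $O$-symbols in $\hA$, or in its quotient by $(\tau)$, are understood coefficientwise. The symbol $O^{\ast}(m^{-\alpha})$ means that each coefficient is $O(m^{-\alpha}(\log 2m)^e)$ for some $e$ depending on the coefficient. There are only finitely many words of each weight. Hence, if the $\xi_i$ have no constant term and $\xi_i=O(\delta_i)$ uniformly, then
\begin{equation}
\text{the weight-$w$ part of }\prod_i(1+\xi_i)\text{ is }O\Bigl(\Bigl(1+\sum_i\delta_i\Bigr)^w\Bigr). \label{bound}
\end{equation}
Products are always ordered with the subscript increasing from left to right.

\subsection{Regularized Values}\label{subsec2-2}

\noindent Let $H_m=1+\frac12+\cdots+\frac1m$.

\begin{lem}\label{lem-asym}
There is an element $Z\in\hA$ such that $G(m)=Z\exp(H_mt)+O^{\ast}(m^{-1})$.
\end{lem}

\noindent See $\S\ref{sec5}$ for the proof. For any index, we define
$$ L^{\ast}(\bk;\bff;x)=\langle\bk;\bff\mid Z\exp(xt)\rangle\in\C[x],\qquad L^{\ast}(\bk;\bff)=L^{\ast}(\bk;\bff;0). $$
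The polynomial is characterized by
\begin{equation}
\tS_{(\bk;\bff)}(m)=L^{\ast}(\bk;\bff;H_m)+O^{\ast}(m^{-1}). \label{asym}
\end{equation}
In particular, it does not change if $r$ is replaced by a multiple. The coefficient of $x^j$ is $0$ unless the index ends with $j$ unit entries, in which case it is
\begin{equation}
\frac{\overline{f_{n-j+1}}\cdots\overline{f_n}}{j!}\,L^{\ast}(k_1,\ldots,k_{n-j};f_1,\ldots,f_{n-j}). \label{coef}
\end{equation}
Thus, for an admissible index, $L(\bk;\bff)$ exists and equals $L^{\ast}(\bk;\bff)$.

Let $p$ be a prime divisor of $r$. We say that an index is \emph{prime to $p$} if all its functions vanish on the multiples of $p$. Let $\cR_{w,n}(r)$ be the $\Q$-span of the values $L^{\ast}(\bk;\bff)$ for all rational indices of weight $w$ and depth at most $n$. Let $\cR^{(p)}_{w,n}(r)$ be the span of those whose indices are prime to $p$.

\begin{lem}\label{lem-reg}
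{\rm (i)} We have $\cR_{w,n}(r)\cR_{w',n'}(r)\subset\cR_{w+w',n+n'}(r)$, and the same holds for $\cR^{(p)}$. \\
{\rm (ii)} We have $\cR_{w,n}(r)=\cZ_{w,n}(r)$ for every $r\ge1$. \\
{\rm (iii)} We have $\cR^{(p)}_{w,n}(r)=\sum_{j\ge0}(\log p)^j\cZ^{(p)}_{w-j,n-j}(r)$.
\end{lem}

\begin{proof}
A product of two truncated sums is a sum of truncated sums. Their indices are obtained by interleaving the two lists of entries, where an entry $(k,f)$ of one list may merge with an entry $(l,g)$ of the other into $(k+l,fg)$. This is the harmonic product. By (\ref{asym}), the values $L^{\ast}$ obey the same rule, which gives (i).

For (ii), let $\chi=1$. For (iii), let $\chi$ be the characteristic function of the integers prime to $p$. Then $L^{\ast}(1;\chi)=0$ in the first case, and in the second case
$$ L^{\ast}(1;\chi)=\lim_{m\to\infty}\Bigl(H_m-\frac1pH_{\lfloor m/p\rfloor}-\frac{p-1}{p}H_m\Bigr)=\frac{\log p}{p}. $$
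Each function under consideration is a rational multiple of $\chi$ plus a function of the same kind with mean $0$. So it suffices to treat indices all of whose unit entries are $(1,\chi)$. Suppose that such an index ends with exactly $e\ge1$ unit entries, and let $(\bk';\bff')$ be obtained by deleting the last one. The harmonic product expresses
$$ eL^{\ast}(\bk;\bff)-L^{\ast}(1;\chi)L^{\ast}(\bk';\bff') $$
through indices of the same kind and weight, of no larger depth, which end with fewer than $e$ unit entries. Induction on $e$ gives the inclusions $\subset$. The opposite inclusions follow from (i).
\end{proof}


\section{Unit Entries}\label{sec3}

\noindent We now insert auxiliary factors into $G(m)$. They do not affect the limits for admissible indices, and the new product satisfies a recurrence from which the unit entries drop out.

\subsection{Modified Truncated Sums}\label{subsec3-1}

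\noindent For a positive integer $d$, put
$$ B(d)=\begin{cases}(1-\tau/d)^{-1} & r\mid d,\\ 1 & \text{otherwise,}\end{cases} $$
and define
$$ D(m)=\prod_{i=1}^{m}\bigl(B(m+1-i)A(i)\bigr),\qquad D(0)=1. $$
For $r=1$, the coefficients of $D(m)$ at admissible indices are the values $\zeta^{\diamondsuit}_{m+1}$ of \cite{HMSW}.

\begin{lem}\label{lem-limit}
For any admissible index, we have $\lim_{m\to\infty}\langle\bk;\bff\mid D(m)\rangle=L(\bk;\bff)$.
\end{lem}

\noindent This is also proved in $\S\ref{sec5}$.

\subsection{A Recurrence}\label{subsec3-2}

\noindent Let $N$ be a positive integer. The element $X=N-\tau$ is invertible in $\hA$. We put
$$ g=1+\sum_{k\ge1}a_{k,N}X^{-k},\qquad \tau'=g\tau g^{-1},\qquad q_i=\sum_{k\ge i}a_{k,N}X^{i-k-1}\quad(i\ge1). $$
Let $\sigma_N$ be the continuous algebra endomorphism of $\hA$ given by
$$ \sigma_N(a_{i,j})=\begin{cases}a_{i,j}+q_i\tau-\tau'q_i & j\equiv N \pmod r,\\ a_{i,j} & \text{otherwise.}\end{cases} $$

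\begin{lem}\label{lem-sigma}
{\rm (i)} $\sigma_N(\tau)=\tau'$. \\
{\rm (ii)} $\sigma_N\bigl(B(N-m)A(m)\bigr)=A(m)B(N-m)$ for $0<m<N$. \\
{\rm (iii)} $\tau'A(N)\in\hA\tau$.
\end{lem}

\begin{proof}
Since $q_1=g-1$ and $\tau'g=g\tau$, we have $q_1\tau-\tau'q_1=\tau'-\tau$. This is (i).

Put $Q(u)=\sum_{i\ge1}q_iu^{-i}$ and $X'=N-\tau'$. By definition,
$$ a_{i,N}=q_iX-q_{i+1},\qquad \sigma_N(a_{i,N})=X'q_i-q_{i+1},\qquad 1=g-q_1. $$
Summing against $u^{-i}$ gives
\begin{equation}
A_N(u)=Q(u)(X-u)+g,\qquad \sigma_N(A_N(u))=(X'-u)Q(u)+g. \label{division}
\end{equation}
As $(X'-u)g=g(X-u)$, it follows that
$$ (X'-u)A_N(u)=\sigma_N(A_N(u))(X-u). $$
If $m\equiv N \pmod r$, we put $u=m$ and divide by $N-m$. By (i), the result reads
$$ \sigma_N(B(N-m))^{-1}A(m)=\sigma_N(A(m))B(N-m)^{-1}, $$
which is (ii). If $m\not\equiv N \pmod r$, then $B(N-m)=1$ and $\sigma_N$ fixes $A(m)$, so (ii) holds again.

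Finally, the first identity of (\ref{division}) at $u=N$ gives $A(N)=g-Q(N)\tau$. Therefore $\tau'A(N)=(g-\tau'Q(N))\tau$.
\end{proof}

Define a linear operator $T_N$ on $\hA$ by
$$ T_N(\xi)=B(N)\,\sigma_N(\xi)\,A(N). $$

\begin{prop}\label{prop-rec}
For $N\ge1$, we have $D(N)=T_N(D(N-1))$ and $T_N(\hA\tau)\subset\hA\tau$.
\end{prop}

\begin{proof}
Moving the parentheses in the definition of $D(N)$, we get
$$ D(N)=B(N)\Biggl(\prod_{m=1}^{N-1}\bigl(A(m)B(N-m)\bigr)\Biggr)A(N). $$
The middle factor is $\sigma_N(D(N-1))$ by Lemma \ref{lem-sigma} (ii). By (i) and (iii) of that lemma, $T_N(\xi\tau)=B(N)\sigma_N(\xi)\tau'A(N)$ lies in $\hA\tau$.
\end{proof}

\begin{prop}\label{prop-T}
There are $\Z$-linear maps $T_{l,s}:\cB\to\cB$ $(l\ge1,\ s\in\mu_r)$, independent of $N$, such that
\begin{equation}
T_N=\mathrm{id}+\sum_{l\ge1}\sum_{s\in\mu_r}\frac{s^N}{N^l}\,T_{l,s}. \label{Texp}
\end{equation}
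They have the following properties. \\
{\rm (i)} $T_{l,s}$ raises the weight by exactly $l$ and the depth by at least $1$. \\
{\rm (ii)} $T_{l,s}(\cB t)\subset\cB t$. \\
{\rm (iii)} $T_{1,1}(\xi)=2\xi t$ for all $\xi\in\cB$.
\end{prop}

\begin{proof}
Call a sequence $(\xi_N)_{N\ge1}$ in $\hA$ \emph{integral of type $i$} if
$$ \xi_N=\sum_{l\ge0}\sum_{s\in\mu_r}\frac{s^N}{N^l}\,\xi_{l,s}, $$
where $\xi_{l,s}\in\cB$ is homogeneous of weight $i+l$. The $\xi_{l,s}$ are recovered from the sequence by taking the part of weight $i+l$ and applying Fourier inversion on $\Z/r\Z$. Types add under multiplication.

The sequence $a_{k,N}$ is integral of type $k$, and $X^{-1}=\sum_{l\ge0}r^lt^lN^{-l-1}$ is integral of type $-1$. Hence $A(N)$, $g$ and $g^{-1}$ are integral of type $0$, with $1$ as their term for $l=0$. Likewise $q_i$ is integral of type $i-1$, with no term for $l=0$. The two remaining ingredients of $T_N$ involve a congruence condition on $N$, whose Fourier expansion has the denominator $r$. In both, the denominator is absorbed by $\tau=rt$:
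\begin{align}
\sigma_N(z_{i,s})&=z_{i,s}+s^{-N}\bigl(q_it-gtg^{-1}q_i\bigr), \label{sigmaz}\\
B(N)&=1+\sum_{l\ge1}\sum_{s\in\mu_r}\frac{s^N}{N^l}\,r^{l-1}t^l. \label{Bexp}
\end{align}
So $\sigma_N(z_{i,s})$ is integral of type $i$, and $B(N)$ is integral of type $0$. Consequently, for a word $\xi$ of weight $w$ in the $z_{i,s}$, the sequence $T_N(\xi)$ is integral of type $w$, and its term for $l=0$ is $\xi$. This proves (\ref{Texp}) and the assertion on weights.

All words in $\sigma_N(z_{i,s})-z_{i,s}$ have depth at least $2$, and all words in $A(N)-1$ and $B(N)-1$ have depth at least $1$. This completes (i).

The left ideal $\hA\tau$ consists of the series in the words $z_{(\bk;\bs)}$ that end with $t$. Thus (ii) follows from Proposition \ref{prop-rec} and Fourier inversion.

To obtain $T_{1,1}$, we take the coefficient of $N^{-1}$ and average it over the residue class of $N$. The coefficient of $N^{-1}$ in $q_i$ is $a_{i,N}$. By (\ref{sigmaz}), the coefficient of $N^{-1}$ in $\sigma_N$ is therefore the derivation
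$$ z_{i,s}\mapsto s^{-N}(a_{i,N}t-ta_{i,N}). $$
Its average sends $z_{i,s}$ to $z_{i,s}t-tz_{i,s}$, so it is the derivation $\xi\mapsto\xi t-t\xi$. The averaged coefficients of $N^{-1}$ in $B(N)$ and $A(N)$ are both $t$. Hence
$$ T_{1,1}(\xi)=t\xi+(\xi t-t\xi)+\xi t=2\xi t, $$
as claimed.
\end{proof}

\subsection{Integral Expansion of MLV's}\label{subsec3-3}

\noindent Let $\Theta:\cB\to\cB$ be the $\Z$-linear map given by $\Theta(1)=1$ and
$$ \Theta(z_{l_1,s_1}\cdots z_{l_d,s_d})=T_{l_d,s_d}\cdots T_{l_1,s_1}(1). $$
By Proposition \ref{prop-T} (i), it preserves the weight and does not lower the depth, and so it extends to $\hA$. By (ii) and (iii), it maps every word containing the letter $t$ into $\cB t$.

\begin{thm}\label{thmA}
Let $(\bk;\bs)$ be an admissible cyclotomic index of level $r$, weight $w$ and depth $n$. Put $c_{(\bl;\bs')}=\langle\bk;\bs\mid\Theta(z_{(\bl;\bs')})\rangle\in\Z$. Then
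$$ \langle\bk;\bs\mid D(m)\rangle=\sum_{(\bl;\bs')}c_{(\bl;\bs')}\tS_{(\bl;\bs')}(m)\qquad(m\ge0) $$
and
$$ L(\bk;\bs)=\sum_{(\bl;\bs')}c_{(\bl;\bs')}L(\bl;\bs'). $$
Both sums run over the unit-free cyclotomic indices of level $r$, weight $w$ and depth at most $n$.
\end{thm}

\begin{proof}
Proposition \ref{prop-rec} gives $D(m)=T_m\cdots T_1(1)$. Inserting (\ref{Texp}) and expanding, we get
\begin{equation}
D(m)=\sum_{(\bl;\bs')}\tS_{(\bl;\bs')}(m)\,\Theta(z_{(\bl;\bs')})=\Theta(G(m)), \label{DG}
\end{equation}
where the sum is over all cyclotomic indices. Apply the form of $(\bk;\bs)$, which vanishes on $\cB t$. By the properties of $\Theta$ noted above, only unit-free indices of weight $w$ and depth at most $n$ contribute. This is the first identity. The second follows from Lemma \ref{lem-limit}.
\end{proof}

\begin{cor}\label{cor-rat}
The space $\cZ_{w,n}(r)$ is spanned over $\Q$ by the MLV's with rational unit-free indices of weight $w$ and depth at most $n$.
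\end{cor}

\begin{proof}
The operator $T_N$ has rational coefficients with respect to the letters $a_{k,j}$. By (\ref{Texp}), each operator $\sum_ss^jT_{l,s}$ therefore preserves $\cA$, and hence $\Theta(\cA)\subset\cA$. Let $(\bk;\bff)$ be rational and admissible, of weight $w$ and depth at most $n$. Then $\xi\mapsto\langle\bk;\bff\mid\Theta(\xi)\rangle$ is a $\Q$-linear form on the weight-$w$ part of $\cA$ that vanishes on $(\tau)$ and in depth $>n$. By $\S\ref{subsec2-1}$, it is a rational combination of forms of indices of the required kind. Evaluate it at $G(m)$, and use (\ref{DG}) and Lemma \ref{lem-limit}.
\end{proof}

\begin{rmk}
In weight $2$, the theorem gives
$$ L(1,1;1,s)=\sum_{s'\in\mu_r}L(2;s')+\sum_{s'\neq1}L(1,1;s,s')-\sum_{s'\neq1,s}L(1,1;s/s',s') $$
for $s\neq1$. For $r=2$, this reads $\frac12\log^22=\zeta(2)-\frac12\zeta(2)+\frac12(\log^22-\zeta(2))$.

The existence of an integral unit-free expansion carries over to the sums over $m_1\le\cdots\le m_n$. Indeed, strict and non-strict sums are integral combinations of each other through merging of adjacent entries, and a merged entry is never a unit entry.
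\end{rmk}


\section{Euler Factors}\label{sec4}

\noindent From now on, $p$ is a prime divisor of $r$. We split the factors $A(m)$ into two families according to whether $p$ divides $m$, and we shift one family against the other. Nontrivial exchanges occur only when the size of the shift is prime to $p$.

\subsection{Exchange of Two Factors}\label{subsec4-1}

\noindent We need a counterpart of (\ref{division}) for two arbitrary series. Let $\alpha_k$ and $\beta_k$ $(k\ge1)$ be free non-commuting letters of weight $k$.

\begin{lem}\label{lem-exchange}
There are elements $\alpha_{k,l},\beta_{k,l}\in\Z\langle\alpha_i,\beta_i\mid i\ge1\rangle$ $(k,l\ge1)$, each a combination of words of weight $k+l$ with at least two letters, with the following property. For $N\ge1$, put
$$ \alpha_k'=\alpha_k+\sum_{l\ge1}\frac{\alpha_{k,l}}{N^l},\qquad \beta_k'=\beta_k+\sum_{l\ge1}\frac{\beta_{k,l}}{N^l},\qquad v=u+N. $$
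Then $\alpha_1'+\beta_1'=\alpha_1+\beta_1$, and
\begin{equation}
\Bigl(1+\sum_{k\ge1}\frac{\alpha_k}{u^k}\Bigr)\Bigl(1+\sum_{k\ge1}\frac{\beta_k}{v^k}\Bigr)=\Bigl(1+\sum_{k\ge1}\frac{\beta_k'}{v^k}\Bigr)\Bigl(1+\sum_{k\ge1}\frac{\alpha_k'}{u^k}\Bigr) \label{exchange}
\end{equation}
holds in each weight as an identity of rational functions of $u$.
\end{lem}

\begin{proof}
Let $\mathsf{B}_w$ and $\mathsf{A}_w$ denote the weight-$w$ parts of the first and second factors on the right-hand side. We construct them by induction on $w$. In weight $w\ge1$, the identity (\ref{exchange}) says
$$ \Bigl(\mathsf{A}_w-\frac{\alpha_w}{u^w}\Bigr)+\Bigl(\mathsf{B}_w-\frac{\beta_w}{v^w}\Bigr)=\sum_{0<i<w}\Bigl(\frac{\alpha_i\beta_{w-i}}{u^iv^{w-i}}-\mathsf{B}_i\mathsf{A}_{w-i}\Bigr). $$
By induction, the right-hand side is an integral combination of terms $\xi\,u^{-a}v^{-b}N^{-(w-a-b)}$. Here $a,b\ge1$, $a+b\le w$, and $\xi$ is a word of weight $w$ with at least two letters. Repeated use of
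$$ \frac1{uv}=\frac1N\Bigl(\frac1u-\frac1v\Bigr) $$
turns it into an integral combination of terms $\xi\,u^{-k}N^{-(w-k)}$ and $\xi\,v^{-k}N^{-(w-k)}$ with $1\le k<w$. We take the resulting coefficients as $\alpha_{k,w-k}$ and $\beta_{k,w-k}$. This proves (\ref{exchange}). The other assertion follows by comparing the coefficients of $u^{-1}$ at $u=\infty$.
\end{proof}

\subsection{Shifted Products}\label{subsec4-2}

\noindent In the rest of this section, we work in $\overline{\cA}=\cA/(\tau)$ and in the completion of $\overline{\cA}\otimes\C$. The algebra $\overline{\cA}$ is still graded by weight and depth. Put
$$ (E(m),F(m))=\begin{cases}(A(m),1) & p\mid m,\\ (1,A(m)) & p\nmid m,\end{cases}\qquad\qquad c=\frac1r\sum_{p\mid j}a_{1,j}=-\frac1r\sum_{p\nmid j}a_{1,j}. $$
Let $\overline{Z}$ be the image of $Z$ modulo $(\tau)$. Let $Z_E$ be obtained from $Z$ by first replacing every $a_{k,j}$ with $p\nmid j$ by $0$ and then reducing modulo $(\tau)$.

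\begin{lem}\label{lem-shift}
For each integer $N\ge0$, the product
$$ P_N=\prod_{m=1}^{\infty}\bigl(F(m+N)E(m)\bigr) $$
converges. We have $P_0=\overline{Z}$, and $P_N=Z_E\exp(H_Nc)+O^{\ast}(N^{-1/2})$ as $N\to\infty$.
\end{lem}

\noindent We prove this in $\S\ref{sec5}$.

For $N\ge1$, we define a continuous algebra endomorphism $\rho_N$ of $\hA$. If $p\mid N$, it is the identity. Suppose that $p\nmid N$. The pairs $\{j,j+N\}$, where $j\in\Z/r\Z$ is divisible by $p$, are then disjoint. For each such $j$, we apply Lemma \ref{lem-exchange} with $\alpha_k=a_{k,j}$ and $\beta_k=a_{k,j+N}$, and we put
$$ \rho_N(a_{k,j})=\alpha_k',\qquad \rho_N(a_{k,j+N})=\beta_k'. $$
All other letters are fixed. That lemma gives $\rho_N(\tau)=\tau$, so $\rho_N$ acts modulo $(\tau)$. Set
$$ U_N(\xi)=F(N)\,\rho_N(\xi). $$
The form of $\alpha_k'$ and $\beta_k'$ shows that
\begin{equation}
U_N=\mathrm{id}+\sum_{l\ge1}\frac{U_{l,N}}{N^l}. \label{Uexp}
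\end{equation}
Here $U_{l,j}$ is a $\Q$-linear operator on $\overline{\cA}$ that depends only on $l$ and on the class $j\in\Z/r\Z$. It raises the weight by exactly $l$ and the depth by at least $1$. Moreover, $U_{l,j}=0$ if $p\mid j$.

\begin{lem}\label{lem-U}
For $N\ge1$, we have $P_{N-1}=U_N(P_N)$.
\end{lem}

\begin{proof}
We claim that
$$ \rho_N\bigl(F(m+N)E(m)\bigr)=E(m)F(m+N)\qquad(m\ge1). $$
If $p\mid N$, then $\rho_N=\mathrm{id}$ and one of the two factors is $1$. If $p\nmid N$ and $p\mid m$, the claim is (\ref{exchange}) at $u=m$. If $p\nmid N$ and $p\nmid m$, then $E(m)=1$, and $F(m+N)$ is either $1$ or a series in letters fixed by $\rho_N$. This proves the claim.

Since $\rho_N$ does not lower the weight, it commutes with coefficientwise limits. Since $F(m)\to1$, we may move the parentheses in the infinite product. Thus
$$ P_{N-1}=F(N)\prod_{m=1}^{\infty}\bigl(E(m)F(m+N)\bigr)=F(N)\rho_N(P_N), $$
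which is the assertion.
\end{proof}

For classes $j_1,\ldots,j_d\in\Z/r\Z$, let $(\bl;\bj)$ denote the rational index whose $i$-th entry consists of $l_i$ and the characteristic function of $j_i$.

\begin{prop}\label{prop-euler}
We have
$$ \overline{Z}=Z_E+\sum_{d\ge1}\ \sum_{(\bl;\bj)}L^{\ast}(\bl;\bj)\,U_{l_1,j_1}\cdots U_{l_d,j_d}(Z_E), $$
where the inner sum runs over $l_1,\ldots,l_d\ge1$ and over the classes $j_1,\ldots,j_d$ not divisible by $p$.
\end{prop}

\begin{proof}
Iterating Lemma \ref{lem-U} and inserting (\ref{Uexp}), we obtain
$$ \overline{Z}=U_1\cdots U_N(P_N)=P_N+\sum_{d\ge1}\sum_{(\bl;\bj)}\tS_{(\bl;\bj)}(N)\,U_{l_1,j_1}\cdots U_{l_d,j_d}(P_N) $$
for every $N$. In each weight, this is a finite sum whose range does not depend on $N$. By (\ref{asym}) and Lemma \ref{lem-shift}, each coefficient of the right-hand side is a polynomial in $H_N$ plus $O^{\ast}(N^{-1/2})$. The left-hand side is independent of $N$, so this polynomial is constant, and it equals the corresponding coefficient of $\overline{Z}$. Taking constant terms gives the formula.
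\end{proof}

\begin{rmk}
Let $r=p=2$, and let $\mathrm{ev}$ and $\mathrm{od}$ be the characteristic functions of the even and the odd integers. The coefficient of $a_{2,0}a_{2,1}$ in Proposition \ref{prop-euler} is
\begin{align*}
L(2,2;\mathrm{ev},\mathrm{od})&=L(2,2;\mathrm{od},\mathrm{od})+2L^{\ast}(3,1;\mathrm{od},\mathrm{od})\\
&\quad+L(2;\mathrm{od})L(2;\mathrm{ev})-2L(3;\mathrm{od})L^{\ast}(1;\mathrm{ev}).
\end{align*}
This can be checked directly by decomposing $u^{-2}(u+N)^{-2}$ into partial fractions and summing over even $u>0$ and odd $N>0$.
\end{rmk}

\subsection{Generators for MLV's}\label{subsec4-3}

\noindent Proposition \ref{prop-euler} takes the place of the Euler product in the following induction.

\begin{thm}\label{thmB}
Let $r$ be a positive integer and $p$ a prime divisor of $r$. For all $w,n\ge0$, we have
$$ \cZ_{w,n}(r)=\sum_{j\ge0}(\log p)^j\,\cZ^{(p)}_{w-j,n-j}(r). $$
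\end{thm}

\begin{proof}
By Lemma \ref{lem-reg}, it is enough to show $\cR_{w,n}(r)\subset\cR^{(p)}_{w,n}(r)$. We use induction on $w$, the case $w=0$ being trivial. Let $w\ge1$. Below, $\equiv$ between real numbers means congruence modulo $\cR^{(p)}_{w,n}(r)$.

Let $(\bk;\bff)$ be a rational unit-free index of weight $w$ and depth at most $n$. Its form is defined on $\overline{\cA}$, and we apply it to Proposition \ref{prop-euler}. Consider a term of the double sum in which $(\bl;\bj)$ has weight $i\ge1$ and depth $d$. It involves only coefficients of $Z_E$ of weight $w-i$ and depth at most $n-d$. So it lies in $\cR^{(p)}_{i,d}(r)\cR_{w-i,n-d}(r)$. This space is contained in $\cR^{(p)}_{w,n}(r)$ by the induction hypothesis and Lemma \ref{lem-reg} (i). Hence
$$ L(\bk;\bff)\equiv\langle\bk;\bff\mid Z_E\rangle=L^{\ast}(\bk;\bff^{\circ}), $$
where $f_i^{\circ}$ agrees with $f_i$ on the multiples of $p$ and vanishes elsewhere.

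Put $f_i^{\flat}(m)=f_i(pm)$. Then $\tS_{(\bk;\bff^{\circ})}(pm)=p^{-w}\tS_{(\bk;\bff^{\flat})}(m)$, and $H_{pm}=H_m+\log p+O(m^{-1})$. By (\ref{asym}), we get
$$ L^{\ast}(\bk;\bff^{\circ})=p^{-w}L^{\ast}(\bk;\bff^{\flat};-\log p). $$
By (\ref{coef}), the term of degree $j\ge1$ on the right-hand side lies in $(\log p)^j\cR_{w-j,n-j}(r)$. Since $\log p\in\cR^{(p)}_{1,1}(r)$, it is $\equiv0$ by the induction hypothesis. We have shown
\begin{equation}
L(\bk;\bff)\equiv p^{-w}L^{\ast}(\bk;\bff^{\flat}). \label{frob}
\end{equation}

Now let $h$ be a divisor of $r$. By Corollary \ref{cor-rat} at level $h$, the space $\cZ_{w,n}(h)$ is spanned by values $L(\bk;\bff)$ as above in which all $f_i$ have period $h$.

Suppose first that $p\mid h$. Then the $f_i^{\flat}$ have period $h/p$. By (\ref{frob}) and Lemma \ref{lem-reg} (ii),
\begin{equation}
\cZ_{w,n}(h)\subset\cZ_{w,n}(h/p)+\cR^{(p)}_{w,n}(r). \label{descent}
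\end{equation}

Suppose next that $p\nmid h$. Multiplication by $p$ permutes $\Z/h\Z$, so $f_i^{\flat}$ has the same mean as $f_i$. Thus $(\bk;\bff^{\flat})$ is again unit-free, and (\ref{frob}) can be iterated. Choose $e\ge1$ such that $h$ divides $p^e-1$. After $e$ steps we return to $(\bk;\bff)$, so that $(1-p^{-ew})L(\bk;\bff)\equiv0$. Hence $\cZ_{w,n}(h)\subset\cR^{(p)}_{w,n}(r)$.

Starting from $h=r$, we apply (\ref{descent}) until $h$ is prime to $p$. This gives $\cR_{w,n}(r)=\cZ_{w,n}(r)\subset\cR^{(p)}_{w,n}(r)$.
\end{proof}

\begin{cor}\label{cor-dir}
Let $r=p^a$ with $a\ge1$. Every cyclotomic MLV of level $r$, weight $w$ and depth $n$ is a $\overline{\Q}$-linear combination of the numbers
$$ (\log p)^j\sum_{0<m_1<\cdots<m_d}\frac{\chi_1(m_1)\cdots\chi_d(m_d)}{m_1^{l_1}\cdots m_d^{l_d}}\qquad(j+l_1+\cdots+l_d=w,\quad j+d\le n). $$
Here the $\chi_i$ are Dirichlet characters modulo $r$, and $\chi_d$ is non-principal if $l_d=1$. In particular, every MZV has such an expansion with characters modulo $p$, for any prime $p$.
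\end{cor}

\begin{proof}
By multilinearity, the given value is a $\overline{\Q}$-linear combination of elements of $\cZ_{w,n}(r)$. The characters modulo $p^a$ span the $\overline{\Q}$-valued functions on $\Z/p^a\Z$ that vanish on the multiples of $p$. The non-principal characters span those of mean $0$. So the assertion follows from Theorem \ref{thmB}.
\end{proof}

\begin{cor}\label{cor-dim}
Let $p\mid r$ and $b=r-r/p$. For $w\ge1$, we have $\dim_{\Q}\cZ_{w,w}(r)\le b(b+1)^{w-1}$.
\end{cor}

\begin{proof}
The space equals $\cR^{(p)}_{w,w}(r)$. It is spanned by the values $L^{\ast}(\bl;\bj)$ of weight $w$ in which no $j_i$ is divisible by $p$. Their number is $\sum_{d}\binom{w-1}{d-1}b^d$.
\end{proof}

\begin{rmk}
The families in Theorems \ref{thmA} and \ref{thmB} are not bases in general, and the motivic bound of P. Deligne and A. Goncharov \cite{DG} grows more slowly in $w$ than that of Corollary \ref{cor-dim}. For MZV's and $p=2$, Murakami's theorem shows that the powers of $\log 2$ can be dispensed with; our argument does not show this. We also do not know whether two primes can be removed at the same time when both logarithms are adjoined.
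\end{rmk}


\section{Proofs of Lemmata}\label{sec5}

\begin{proof}[Proof of Lemma \ref{lem-asym}]
Put $Y(m)=G(m)\exp(-H_mt)$. Any $r$ consecutive integers meet each residue class once, and $H_{m+r}-H_m=r/m+O(m^{-2})$. Therefore
$$ A(m+1)\cdots A(m+r)=1+\frac{\tau}{m}+O(m^{-2})=\exp\bigl((H_{m+r}-H_m)t\bigr)+O(m^{-2}). $$
Multiply on the left by $G(m)$ and on the right by $\exp(-H_{m+r}t)$. Both factors are $O^{\ast}(1)$, the first by (\ref{bound}). We obtain $Y(m+r)=Y(m)+O^{\ast}(m^{-2})$. In the same way, $Y(m+1)=Y(m)+O^{\ast}(m^{-1})$. So $Y(m)$ converges to some $Z$, with error $O^{\ast}(m^{-1})$. Multiplying by $\exp(H_mt)$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-limit}]
Let $n\ge1$ be the depth, and put $N=m+1$. When $D(m)$ is expanded, the $i$-th letter of a word comes either from a factor $A(m_i)$ or from a factor $B(N-m_i)$. Let $I$ be the set of positions of the second kind. Then
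$$ \langle\bk;\bff\mid D(m)\rangle=\sum_{I\subset\{i\,:\,k_i=1\}}\ \sum_{m_1,\ldots,m_n}\ \prod_{i\in I}\frac{r\overline{f_i}}{N-m_i}\prod_{i\notin I}\frac{f_i(m_i)}{m_i^{k_i}}. $$
The inner sum runs over $1\le m_i\le m$, with $m_i\equiv N \pmod r$ for $i\in I$. For $i<n$, we require $m_i\le m_{i+1}$ if $i\in I$ and $m_i<m_{i+1}$ otherwise.

The term $I=\emptyset$ is $\tS_{(\bk;\bff)}(m)$. The terms with $n\in I$ vanish by admissibility. In any other term, choose $i\in I$, so that $i<n$, and sum over $m_n$ first. We have
$$ \sum_{a\le m_n\le m}\frac{f_n(m_n)}{m_n^{k_n}}=O\Bigl(\frac1a\Bigr) $$
uniformly in $m$. This is clear for $k_n\ge2$. For $k_n=1$, it follows by partial summation from $\overline{f_n}=0$. In our sum $a\ge m_{n-1}\ge m_i$, so the variable $m_i$ contributes at most a constant multiple of
$$ \sum_{m_i=1}^{N-1}\frac1{m_i(N-m_i)}=\frac{2H_{N-1}}{N}. $$
Each of the remaining variables contributes $O(\log N)$. The term is thus $O^{\ast}(N^{-1})$, and the lemma follows.
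\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-shift}]
For $m\ge1$, consider the block
$$ W_m=\prod_{i=m+1}^{m+r}\bigl(F(i+N)E(i)\bigr) $$
and the exponential
$$ V_m=\exp\Biggl(c\sum_{i=m+1}^{m+r}\Bigl(\frac1i-\frac1{i+N}\Bigr)\Biggr). $$
By the two expressions for $c$, both $W_m$ and $V_m$ are of the form
\begin{equation}
1+rc\Bigl(\frac1m-\frac1{m+N}\Bigr)+O(m^{-2}), \label{block}
\end{equation}
uniformly in $N\ge0$. For fixed $N$, this is $1+O(m^{-2})$, and the individual factors tend to $1$. So $P_N$ converges. Since $F(m)E(m)=A(m)$ and $t=0$ in $\overline{\cA}$, Lemma \ref{lem-asym} gives $P_0=\overline{Z}$.

Now let $N\ge1$ and $K=\lfloor\sqrt N\rfloor$. We use the identity
\begin{equation}
\prod_i\xi_i-\prod_i\eta_i=\sum_i\Bigl(\prod_{h<i}\xi_h\Bigr)(\xi_i-\eta_i)\Bigl(\prod_{h>i}\eta_h\Bigr) \label{tele}
\end{equation}
for finite products, separately for $m\le K$ and $m>K$. The symbols $O^{\ast}$ below refer to $N$.

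For $m\le K$, we have $F(m+N)=1+O(N^{-1})$. The partial products involved are $O^{\ast}(1)$ by (\ref{bound}). Hence
$$ \prod_{m\le K}\bigl(F(m+N)E(m)\bigr)=\prod_{m\le K}E(m)+O^{\ast}(N^{-1/2})=Z_E\exp(H_Kc)+O^{\ast}(N^{-1/2}). $$
The last step is Lemma \ref{lem-asym} with $a_{k,j}$ replaced by $0$ for $p\nmid j$.

For $m>K$, we compare the blocks $W_m$ with $V_m$ for $m=K,K+r,K+2r,\ldots$. We have
$$ \sum_{m\ge1}\Bigl(\frac1m-\frac1{m+N}+\frac1{m^2}\Bigr)=H_N+\zeta(2). $$
By (\ref{bound}) and (\ref{block}), the partial products of the $W_m$ and of the $V_m$ are therefore $O^{\ast}(1)$, uniformly in their length. Also $W_m-V_m=O(m^{-2})$, and $\sum_{m\ge K}m^{-2}=O(N^{-1/2})$. Applying (\ref{tele}) and letting the length tend to infinity, we obtain
$$ \prod_{m>K}\bigl(F(m+N)E(m)\bigr)=\exp\bigl((H_{K+N}-H_K)c\bigr)+O^{\ast}(N^{-1/2}). $$
Multiply the two estimates and use $H_{K+N}=H_N+O(N^{-1/2})$. This gives the asserted formula for $P_N$.
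\end{proof}


\section*{Appendix: Tables}

For $1\le r\le4$, the table shows three counts. The rows `admissible' and `unit-free' count cyclotomic indices. By Theorem \ref{thmA}, the two families generate the same $\Z$-module. The numbers of unit-free indices have the generating function $(1-x)/(1-rx-x^2)$. The rows `prime to $p$' count the regularized values used in Corollary \ref{cor-dim}.

\begin{center}
\begin{tabular}{|c|l||r|r|r|r|r|r|}
\hline
$r$ & weight & 1 & 2 & 3 & 4 & 5 & 6 \\
\hline\hline
1 & admissible & 0 & 1 & 2 & 4 & 8 & 16 \\
  & unit-free & 0 & 1 & 1 & 2 & 3 & 5 \\
\hline
2 & admissible & 1 & 4 & 12 & 36 & 108 & 324 \\
  & unit-free & 1 & 3 & 7 & 17 & 41 & 99 \\
  & prime to $2$ & 1 & 2 & 4 & 8 & 16 & 32 \\
\hline
3 & admissible & 2 & 9 & 36 & 144 & 576 & 2304 \\
  & unit-free & 2 & 7 & 23 & 76 & 251 & 829 \\
  & prime to $3$ & 2 & 6 & 18 & 54 & 162 & 486 \\
\hline
4 & admissible & 3 & 16 & 80 & 400 & 2000 & 10000 \\
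  & unit-free & 3 & 13 & 55 & 233 & 987 & 4181 \\
  & prime to $2$ & 2 & 6 & 18 & 54 & 162 & 486 \\
\hline
\end{tabular}
\end{center}


\end{document}
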